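\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that two classes of planar graphs are DP-$4$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DP-coloring extends list coloring by letting each edge specify which pairs of colors conflict. Chen, Liu, Yu, Zhao and Zhou showed that, for $k\in\{5,6\}$, a planar graph in which no $4$-cycle shares an edge with a $k$-cycle is DP-$4$-colorable. We give one short, self-contained proof for both values of $k$. It rests on a greedy coloring lemma and a single discharging argument, and uses neither vertex identification nor precoloring extension.
\end{abstract}

\maketitle

\section{Introduction}

All graphs here are finite and simple. In list coloring, which goes back to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}, each vertex $v$ takes its color from a prescribed list $L(v)$. A graph is {\em $k$-choosable} if it can be properly colored from any lists of size at least $k$. Planar graphs are $5$-choosable \cite{Tho} but need not be $4$-choosable \cite{Voi}, which has prompted a search for conditions on short cycles under which four colors suffice. Many such conditions also work for the following more demanding notion of Dvo\v{r}\'ak and Postle \cite{DP}.

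\begin{definition}
Suppose that each vertex $v$ of a graph $G$ has a list $L(v)$, and each edge $uv$ has a matching $M_{uv}$ between $\{u\}\times L(u)$ and $\{v\}\times L(v)$. A {\em coloring} is a choice of $\phi(v)\in L(v)$ for every $v$ such that $(u,\phi(u))(v,\phi(v))\notin M_{uv}$ for every edge $uv$. The graph $G$ is {\em DP-$k$-colorable} if a coloring exists for all lists of size at least $k$ and all matchings.
\end{definition}

Matching equal colors shows that DP-$k$-colorable graphs are $k$-choosable. Call two cycles, or two faces, {\em adjacent} when they have an edge in common. Kim and Ozeki \cite{KO} proved DP-$4$-colorability for planar graphs that miss one of the cycle lengths $3,4,5,6$, and Kim and Yu \cite{KY} proved it for planar graphs in which no triangle is adjacent to a $4$-cycle. Our subject is the pair of main results of Chen, Liu, Yu, Zhao and Zhou.

\begin{theorem}[\cite{CLYZZ}]\label{main}
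Let $k\in\{5,6\}$. If no $4$-cycle of a planar graph $G$ is adjacent to a $k$-cycle, then $G$ is DP-$4$-colorable.
\end{theorem}

The original proof identifies vertices. To make this possible it excludes short separating cycles, through auxiliary theorems on extending a precolored cycle of length up to $7$ or $8$. Each value of $k$ then has its own discharging argument, ending in a case analysis at the outer face. The case $k=5$ also follows from results of Sittitrai and Nakprasit \cite{SN} and of Li and Wang \cite{LW}, whose proofs sort the $5$-faces by their vertex degrees and neighboring faces. Both cases follow from a more general theorem of Wang, Wang and Yang \cite{WWY}, who treat planar graphs without pairwise adjacent $3$-, $4$-, $5$- and $6$-cycles by locating a reducible subgraph on at most six vertices.

We prove both cases of Theorem~\ref{main} at once, using no outside result beyond Euler's formula and elementary facts about plane graphs. There is one coloring lemma, all faces of length at least five obey the same rule, and the outer face needs only a crude estimate. The auxiliary extension theorems of \cite{CLYZZ} are not needed, and we do not reprove them.

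The closest earlier argument is that of Choi and Zhang \cite{CZ} for toroidal graphs with no $4$-cycles at all, which is applied to DP-coloring in \cite{LW}. They move charge from faces to vertices and balance it over an auxiliary graph on the triangular faces, whose components are trees or cycles. The graph $\Gamma$ in Lemma~\ref{home} is theirs. What we add are the rules (R1) and (R2), which let their method handle $4$-faces and adjacent triangles. Orienting an auxiliary graph to direct charge is in the spirit of Borodin, Kostochka and Woodall \cite{BKW}. Lemma~\ref{greedy} is a known consequence of the degree-colorability theorem of Bernshteyn, Kostochka and Pron \cite{BKP}. Lemma~\ref{faces} adapts observations stated in \cite{CLYZZ}, from which we also take the idea of adding up charge over groups of adjacent triangles. We prove all of these lemmas below.

Section~\ref{sec:prelim} describes a minimal counterexample, and Section~\ref{sec:proof} carries out the discharging.

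\section{Preliminaries}\label{sec:prelim}

We write $d(x)$ for the degree of a vertex or the length of the boundary walk of a face. The prefixes $k$-, $k^+$- and $k^-$- mean that a degree or length is exactly, at least, or at most $k$. The faces at a vertex $v$ are counted with multiplicity, once for each of the $d(v)$ corners at $v$.

Let $\mathcal G$ be the class of planar graphs in which {\em no $4$-cycle is adjacent to both a $5$-cycle and a $6$-cycle}. This class is closed under taking subgraphs. Throughout this section, $G$ is a graph in $\mathcal G$ that is not DP-$4$-colorable and has as few vertices as possible.

\begin{lemma}\label{greedy}
The graph $G$ is connected and has minimum degree at least $4$. If $F$ is a $2$-connected induced subgraph of $G$ whose vertices all have degree $4$ in $G$, then $F$ is regular.
\end{lemma}

\begin{proof}
Fix lists of size at least $4$ and matchings for which $G$ has no coloring. Coloring a vertex forbids at most one color at each neighbor. Components can be colored separately and a $3^-$-vertex can be colored last, so the first statement follows from minimality.

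Color $G-V(F)$ by minimality. Each $v\in V(F)$ has at least $d_F(v)$ colors left; keep exactly $d_F(v)$ of them. If $F$ is not regular, it has an edge $uw$ with $d_F(u)>d_F(w)$. Give $u$ a kept color that is matched to no kept color of $w$. Then color the connected graph $F-u$ greedily, in order of nonincreasing distance from $w$ in $F-u$. Each vertex other than $w$ has an uncolored neighbor when its turn comes, and $w$ has lost no color to $u$. So we obtain a coloring of $G$, a contradiction.
\end{proof}

By Euler's formula a triangle-free planar graph has a $3^-$-vertex, so $G$ contains a triangle. Embed $G$ in the plane so that some triangle has a vertex inside it. Among such triangles choose one, $T$, with the fewest vertices inside. Let $H$ be the plane graph induced by $V(T)$ and the vertices inside $T$, and call the latter {\em internal}. From now on we work in $H$. We denote its outer face by $D$, and {\em the word ``face'' on its own always means a face other than $D$}. Lemma~\ref{greedy} and the choice of $T$ give the following.

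\begin{enumerate}
\item[(H1)] $H$ is connected and has no $1$-vertex. Internal vertices have the same degree as in $G$, which is at least $4$.
\item[(H2)] Every triangle other than $T$ bounds a face.
\end{enumerate}

Thus $H$ contains no $K_4$, as the middle vertex of a plane $K_4$ would be an internal $3$-vertex. Also, every $6^-$-face is bounded by a cycle, with which we identify it. Indeed, otherwise its boundary walk consists of two triangles. One of them is not $T$, so it also bounds a $3$-face and hence contains an internal $2$-vertex.

Call a vertex {\em light} if it is an internal $4$-vertex, and {\em heavy} otherwise. A cycle is {\em empty} if no vertex lies inside it. A {\em diamond} consists of two $3$-faces that triangulate an empty $4$-cycle. A {\em fan} consists of three $3$-faces that triangulate an empty $5$-cycle. A {\em wheel} consists of four $3$-faces around a light vertex. The {\em center} of a fan or wheel is the vertex common to all its faces.

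\begin{lemma}\label{grow}
Let $C$ be an empty $5^-$-cycle, and let $f=uvx$ be a $3$-face outside $C$ with $uv\in E(C)$. Unless $f$ and the faces inside $C$ form a wheel, replacing $uv$ by $uxv$ gives an empty cycle $C+f$ of length $|C|+1$.
\end{lemma}

\begin{proof}
This is clear if $x\notin V(C)$, so let $x\in V(C)$. Suppose first that $f$ has two edges on $C$, say $uv$ and $vx$. Then each corner at $v$ lies in $f$ or inside $C$, so $v$ is internal and all its neighbors are on $C$. By (H1), $|C|=5$ and $v$ is joined to all other vertices of $C$. This gives a wheel with center $v$.

Otherwise $C=uvaxb$. One of the triangles $vax$ and $ubx$, say $vax$, is not $T$. It bounds a face, which lies outside $C$ because $vx$ does. By the first paragraph applied to this face, $a$ is joined to all other vertices of $C$. Then $\{u,v,x,a\}$ induces a $K_4$, a contradiction.
\end{proof}

A {\em cluster} is a maximal set of $3$-faces that is connected under adjacency. A face {\em borders} a cluster if it is not in the cluster but is adjacent to one of its members.

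\begin{lemma}\label{faces}
The faces of $H$ have the following properties.
\begin{enumerate}[(a)]
\item If a $4$-face $g$ is adjacent to a $3$-face $f$, then they share only one edge, $f$ is adjacent to no $3$-face, and $g$ is adjacent to no $4^-$-face other than $f$.
\item If a $5$-face $g$ is adjacent to a $3$-face $f$, then $f$ is adjacent to no $4^-$-face, and $g$ to no $4$-face.
\item Every cluster is a single $3$-face, a diamond, a fan or a wheel. It is bordered only by $6^+$-faces if it is a diamond, and only by $7^+$-faces if it is a fan or a wheel.
\end{enumerate}
\end{lemma}

\begin{proof}
The exception in Lemma~\ref{grow} can occur only when the faces inside $C$ form a fan.

(a) By Lemma~\ref{grow}, $g+f$ is a $5$-cycle containing three edges of $g$. Hence no $6$-cycle is adjacent to $g$. Another $3$-face $f'$ adjacent to $f$ or $g$ would give such a $6$-cycle, namely $(g+f)+f'$. Suppose that $g=uvab$ is adjacent to a $4$-face $uva'b'$. Then $a\ne a'$ and $b\ne b'$, since there is no internal $2$-vertex. Also $a\ne b'$ and $b\ne a'$, since by (H2) the edge $uv$ lies on no triangle. So $vabub'a'$ is a $6$-cycle adjacent to $g$, a contradiction.

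(b) The $6$-cycle $g+f$ contains all edges of $f$ and $g$ except their common edge. A $4$-face adjacent to $g$ would be adjacent to both $g$ and $g+f$. A $4$-face $h$ adjacent to $f$ would be adjacent to both $h+f$ and $g+f$. For a $3$-face $h$ adjacent to $f$, the $4$-cycle $h+f$ would be adjacent to both $g$ and $g+f$. Each of these contradicts $G\in\mathcal G$.

(c) Build up a cluster by adding adjacent $3$-faces one at a time. By Lemma~\ref{grow}, the first two form a diamond and the first three form a fan. In any fan, the $4$-cycle around either of its diamonds is adjacent to the $5$-cycle around the fan, and so to no $6$-cycle. These two $4$-cycles cover the $5$-cycle. Hence no boundary edge of a fan lies on a $6$-cycle. By Lemma~\ref{grow}, any further $3$-face adjacent to a fan must therefore complete it to a wheel with the same center. Each face of a wheel lies in a fan with the same center, so a wheel cannot grow further.

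By (a) and (b), a cluster with at least two faces is bordered only by $6^+$-faces. We have just seen that no $6$-face can border a fan, and the same follows for a wheel.
\end{proof}

A {\em link} is a light vertex that lies on exactly two $3$-faces, in opposite corners.

\begin{lemma}\label{home}
Each link can be assigned one of its two $3$-faces, called its {\em home}, so that no two links have the same home.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the $3$-faces, with each link serving as an edge between its two $3$-faces. These two faces meet only in the link, so $\Gamma$ is simple. Every edge of $G$ at a link lies on one of its two $3$-faces. Hence two links are neighbors in $G$ exactly when they share an end in $\Gamma$.

Suppose that $\Gamma$ has a cycle $Z$ and an edge $e\notin E(Z)$ with an end on $Z$. In $G$, the links of $E(Z)$ induce a cycle, and the link $e$ has two or four neighbors on this cycle. Together they induce a $2$-connected subgraph in which $e$ has even degree and its neighbors have degree $3$. This contradicts Lemma~\ref{greedy}.

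So every component of $\Gamma$ is a tree or a cycle. Orient each tree away from a root and each cycle cyclically, and let the home of a link be its head.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We prove the following common form of the two cases. The statement also follows from \cite{WWY}.

\begin{theorem}\label{strong}
Every graph in $\mathcal G$ is DP-$4$-colorable.
\end{theorem}

Suppose not, and take $G$, $H$ and the homes of the links as in Section~\ref{sec:prelim}. Give each vertex and each face $x$ of $H$, and also $x=D$, the charge $d(x)-4$. By Euler's formula the total charge is $-8$. Call a vertex {\em poor} if it is internal and lies on at most three $4^+$-faces. In particular, every light vertex on a $3$-face is poor. Apply the following rules in order.

\begin{enumerate}[(R1)]
\item Each $5^+$-face divides its charge equally among its corners at poor vertices, if it has any.
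\item Each link gives $\frac35$ to its $3$-face other than its home if the link lies on a $5$-face, and gives it $\frac12$ otherwise. It passes its remaining charge, which may be negative, to its home.
\item Each other internal vertex divides its current charge equally among its $3$-faces, if it has any.
\item Each vertex of $T$ gives $\frac35$ to each of its $3$-faces.
\end{enumerate}

Under (R1), a poor vertex receives at least $1-4/d(g)$ from each corner in a $5^+$-face $g$. This is at least $\frac15$, $\frac13$ and $\frac37$ for $5^+$-, $6^+$- and $7^+$-faces, respectively. Internal vertices and $4^+$-faces plainly end with nonnegative charge. To show the same for clusters, we first bound what the vertices give.

\begin{lemma}\label{heavy}
A heavy vertex $v$ gives at least $\frac12$ to each of its $3$-faces. It gives at least $\frac35$ if it lies on a $5$-face or on two $7^+$-faces.
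\end{lemma}

\begin{proof}
By (R4) we may assume that $v$ is internal. Let $t\ge1$ and $q$ be the numbers of $3$-faces and $4^+$-faces at $v$, so that $t+q\ge5$. If $v$ receives $s$ under (R1), then it gives each of its $3$-faces
\[
p=1-\frac{4-q-s}{t}.
\]
By Lemma~\ref{faces}(c), $v$ is not on four consecutive $3$-faces, so $q\ge2$. If $q\ge4$, then $p\ge1$. Otherwise $v$ is poor. If $q=3$, then $t\ge2$, so $p\ge\frac12$, and $p\ge\frac35$ as soon as $s\ge\frac15$. If $q=2$, then $t\ge3$, so the two $4^+$-faces flank a run of at least two $3$-faces. Both are then $6^+$-faces by Lemma~\ref{faces}(c), which gives $s\ge\frac23$ and $p\ge\frac59$. If both are $7^+$-faces, then $s\ge\frac67$ and $p\ge\frac{13}{21}>\frac35$.
\end{proof}

\begin{lemma}\label{single}
Let $f$ be a $3$-face adjacent to no other $3$-face, and let $x$ be a vertex of $f$ that is not a link with home $f$. Then $x$ gives $f$ at least $\frac13$. It gives at least $\frac35$ if an edge of $f$ at $x$ lies on a $5$-face, and at least $\frac12$ if such an edge lies on a $6^+$-face.
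\end{lemma}

\begin{proof}
By Lemma~\ref{heavy} and (R2), we may assume that $x$ is light and not a link. Let $f,g_1,g_2,g_3$ be the faces around $x$ in order. No $g_i$ is a $3$-face, so $x$ gives $f$ all that it receives.

If $g_1$ is a $5$-face, then $g_2$ and $g_3$ are $5^+$-faces by Lemma~\ref{faces}(b), and $x$ receives at least $\frac35$. If $g_1$ is a $6^+$-face, then one of $g_2,g_3$ is a $5^+$-face by Lemma~\ref{faces}(a), and $x$ receives at least $\frac13+\frac15>\frac12$. The same holds with $g_1$ and $g_3$ exchanged.

It remains to find $\frac13$ when $g_1$ and $g_3$ are $4$-faces. By Lemma~\ref{faces}(a), $g_2$ is a $5^+$-face, and we are done unless it is a $5$-face. Let $xu$ be the edge between $g_1$ and $g_2$. By Lemma~\ref{faces}(a) and (b), no edge of $g_1$ or $g_2$ at $u$ lies on a $3$-face. So if $u$ is internal, it lies on four consecutive $4^+$-faces. Thus $u$ is not poor, and by symmetry neither is the other neighbor of $x$ on $g_2$. Hence $g_2$ has at most three poor vertices, and it gives $x$ at least $\frac13$.
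\end{proof}

We now check that each cluster $K$ receives at least $|K|$, and so ends with nonnegative total charge. Since $H$ has no $K_4$, the four vertices of a diamond induce a $2$-connected graph that is not regular. So by Lemma~\ref{greedy}, {\em every diamond has a heavy vertex}. This includes the diamonds inside fans and wheels.

\medskip
\textbf{Case 1:} $K$ is a single $3$-face $f=xyz$.

If $f$ is not a home, it receives at least $3\cdot\frac13$ by Lemma~\ref{single}. So let $f$ be the home of $z$, and hence of no other link. The faces across $zx$ and $zy$ are adjacent to both $3$-faces at $z$, so they are $5^+$-faces by Lemma~\ref{faces}(a). Let $a$ and $b$ be the respective amounts that $z$ receives from these two corners. By Lemma~\ref{single}, either $a\ge\frac15$ and $x$ gives $f$ at least $\frac35$, or $a\ge\frac13$ and $x$ gives $f$ at least $\frac12$. In both cases $x$ gives at least $\frac45-a$. Likewise $y$ gives at least $\frac45-b$. By (R2), $z$ gives at least $a+b-\frac35$. These three amounts add up to $1$.

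\medskip
\textbf{Case 2:} $K$ is a diamond or a fan.

Put $c=\frac13$ for a diamond and $c=\frac37$ for a fan. By Lemma~\ref{faces}(c), each face bordering $K$ gives at least $c$ to each of its corners at poor vertices. Consider a light vertex on exactly $j$ faces of $K$. It receives at least $2c$ if $j\in\{1,2\}$, and at least $c$ if $j=3$. It gives everything to $K$ unless it is a link. In that case $j=1$ and it lies on no $5$-face, so it gives $K$ either $\frac12$ or at least $2c-\frac12$. Since $c<\frac12$, this and Lemma~\ref{heavy} yield the following lower bounds on what a vertex gives to $K$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & j=1 & j=2 & j=3\\ \hline
\text{light} & 2c-\frac12 & 2c & c\\
\text{heavy} & \frac12 & 1 & \frac32
\end{array}
\]
In each column the heavy entry exceeds the light one by at least $1-2c>0$, and $K$ has a heavy vertex. A diamond has two vertices with $j=1$ and two with $j=2$, so it receives at least
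\[
2\left(2c-\tfrac12\right)+2\cdot2c+(1-2c)=6c,
\]
which is $2$. A fan has one more vertex, with $j=3$, so it receives at least $7c=3$.

\medskip
\textbf{Case 3:} $K$ is a wheel.

The center gives $0$. By Lemma~\ref{faces}(c), each of the other four vertices lies on $T$ or on two $7^+$-faces. So it gives $K$ at least $\frac67$ if it is light, and at least $\frac65$ if it is heavy, by (R4) and Lemma~\ref{heavy}. Any three of these vertices form a diamond with the center, so at least two of the four are heavy. Hence $K$ receives at least $2\cdot\frac65+2\cdot\frac67>4$.

\medskip
Only $D$ and the vertices of $T$ remain. The charge of $D$ is still $-1$. A $2$-vertex of $T$ lies on no $3$-face, since $T$ is not empty, so it keeps its charge $-2$. A vertex of $T$ of degree $d\ge3$ ends with at least $d-4-\frac35(d-1)\ge-\frac{11}5$. The total charge is therefore at least
\[
-1-3\cdot\tfrac{11}{5}=-\tfrac{38}{5}>-8.
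\]
This contradiction proves Theorem~\ref{strong}.

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
For either value of $k$, a planar graph in which no $4$-cycle is adjacent to a $k$-cycle belongs to $\mathcal G$, so Theorem~\ref{strong} applies.
\end{proof}

\end{document}
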